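# Concurrent CTL importance is EXPTIME-complete, already for EF a ∧ AF b

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mascle, Baier, Funke, Jantsch and Kiefer determined the complexity of Shapley-value importance for many kinds of temporal specification. For concurrent CTL they gave only EXPTIME upper bounds. We prove matching lower bounds for value, usefulness and importance. They hold for the fixed formula $EF\,a\wedge AF\,b$, which has the least possible number of temporal operators. We also show that approximating the value multiplicatively is PSPACE-complete, and that approximating importance additively is complete for promise-$\mathrm{BPP}^{\mathrm{NP}}$. The PSPACE result also closes a gap left by Fortnow, Impagliazzo, Kabanets and Umans for general succinct zero-sum games.

## 1. Introduction

### 1.1 Setting

We use the definitions of [1]. A *modal transition system* (MTS) has a finite set $S$ of labelled states, an initial state, and transition relations $\Delta_{must}\subseteq\Delta_{may}$. Every state has a must-successor. We call the edges of $\Delta_{may}\setminus\Delta_{must}$ *optional*.

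A CTL formula $\varphi$ and a set $T\subseteq S$ define a zero-sum game. Sat enables some optional edges leaving $T$. Simultaneously, Unsat enables some optional edges leaving $S\setminus T$. Sat wins if the Kripke structure formed by the must edges and the enabled edges satisfies $\varphi$. Let $\mathrm{val}(T)$ be her winning probability under optimal mixed strategies. It is monotone in $T$.

Given a partition $S_1,\dots,S_n$ of $S$, the *importance* of $S_i$ is
$$I(S_i)=\mathbb E\,[\mathrm{val}(T\cup S_i)-\mathrm{val}(T)],$$
where $T$ is the union of the blocks preceding $S_i$ in a uniformly random order. For a rational $\theta$ given in binary, the three problems are:

- **Value:** is $\mathrm{val}(T)\ge\theta$?
- **Usefulness:** is $I(S_i)>0$?
- **Importance:** is $I(S_i)>\theta$?

A *circuit game* is given by a Boolean circuit $C(x,y)$. The players choose $x$ and $y$ simultaneously, and the first player receives $C(x,y)\in\{0,1\}$. CTL model checking is in P, so the games above are circuit games. All our reductions are polynomial-time many-one reductions.

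### 1.2 Best previous results

Mascle et al. [1] show that the three problems are in EXPTIME. They also show that $\mathrm{val}(T)=1$ is equivalent to their two-turn value problem, which is $\Sigma_2^p$-complete. Apart from the problem of solving parity games, the three concurrent CTL entries are the only ones in their main table without matching lower bounds. The follow-up papers [2, 3] treat linear-time objectives and leave these entries open.

The exact value problem is EXPTIME-complete for circuit games (Feigenbaum, Koller and Shor [4]) and for games given by propositional formulas (Ianovski [5]). This readily gives hardness of Value when the formula is part of the input, and we do not claim that consequence as new. It does not cover any fixed formula.

Fortnow, Impagliazzo, Kabanets and Umans [6] proved the following two facts, which we use.

- **(F1)** For each constant $c>1$, the value of a circuit game can be approximated within a factor $c$ in polynomial space.
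- **(F2)** Given $k$ in unary, the value can be approximated within $\pm1/k$ by a zero-error expected polynomial-time algorithm with an NP oracle.

They showed that additive approximation of the value is complete for promise-$\mathrm S_2^p$. For multiplicative approximation they left a gap between the second level of the polynomial hierarchy and PSPACE. To our knowledge this gap has remained open. The related work on no-signalling provers [7] concerns *mixed* packing and covering programs, whereas these games correspond to pure covering programs.

### 1.3 New results

Put $\varphi_\star=EF\,a\wedge AF\,b$.

**Theorem 1.** Value, Usefulness and Importance are EXPTIME-complete. Hardness holds for the fixed formula $\varphi_\star$, the partition into singletons, and MTSs that are acyclic except for self-loops on three sinks.

Since $\mathrm P\ne\mathrm{EXPTIME}$, it follows unconditionally that no polynomial-time algorithm approximates the importance of a state within any multiplicative factor, even for $\varphi_\star$.

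A *basic formula* is one of $EX,EF,EG,EU,AX,AF,AG,AU$ applied to atoms. Call a formula *easy* if its value always lies in $\{0,1\}$ and is computable in polynomial time. For an easy formula, Usefulness is in NP and $n!\,I(S_i)$ is in #P.

**Theorem 2.** Every formula with at most one temporal operator is easy. For a conjunction of two basic formulas with pairwise distinct atoms, the following dichotomy holds.

- If one conjunct has type $EF$, $EG$ or $EU$ and the other has type $AF$ or $AU$, all three problems are EXPTIME-complete.
- Otherwise the conjunction is easy.

Let $\mathrm{Gap}_g$ be the promise problem of distinguishing value $\ge\theta$ from value $\le\theta/g$, given a game and a rational $\theta>0$.

**Theorem 3.** Let $g>1$ be constant, or let $g=2^{N^{1-\varepsilon}}$ for a fixed $0<\varepsilon<1$. Then $\mathrm{Gap}_g$ is PSPACE-complete

1. for circuit games with $N$ gates, counting inputs;
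2. for the games of $\varphi_\star$ on MTSs with $N=|S|+|\Delta_{may}|$.

The exponent is essentially optimal. The value is $0$ if the minimizer has a pure strategy that always wins. Otherwise uniform play guarantees at least $2^{-N}$. So for $g>2^N$ the problem drops to $\Pi_2^p$.

**Theorem 4.** With the formula part of the input and $k$ in unary, distinguishing $I(S_i)\ge\theta+1/k$ from $I(S_i)\le\theta$ is complete for promise-$\mathrm{BPP}^{\mathrm{NP}}$. Hardness holds for the partition into singletons.

Sections 2 and 3 show that $\varphi_\star$ can express exponentially large covering linear programs, with an exact formula for the value of every coalition. Sections 4–7 prove the four theorems.

## 2. From cube programs to modal transition systems

A *cube program* $P$ over Boolean variables $Y$ is a directed acyclic graph with node set $V$, a root $\rho$, and a set of final nodes. Each node carries a set of literals, and the root carries none.

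A *complete path* goes from $\rho$ to a final node. We require each complete path $\pi$ to carry at least one literal. Its *cube* $[\pi]\subseteq\{0,1\}^Y$ is the set of assignments satisfying all literals on $\pi$.

For $U\subseteq V$, define
$$\tau(U)=\min\Big\{\sum_\pi\lambda_\pi\ :\ \lambda\ge0,\ \sum_{\pi:\,\eta\in[\pi]}\lambda_\pi\ge1\text{ for all }\eta\in\{0,1\}^Y\Big\},$$
where $\pi$ ranges over the complete paths inside $U$. Set $\tau(U)=\infty$ if some assignment lies in none of their cubes. We write $\tau(P)$ for $\tau(V)$.

Clearly $\tau\ge1$, and $\tau$ is nonincreasing in $U$. If $\tau(U)<\infty$, LP duality gives weights $\mu_\eta\ge0$ of total $\tau(U)$ such that each of these cubes has weight at most $1$.

We build an MTS $\mathcal M(P)$. Its states are the nodes in $V$, two states $c_\ell,d_\ell$ for each literal $\ell$, a state $h$, and three sinks *goal*, *safe* and *trap*. The initial state is $\rho$. The atom $a$ holds only at *goal*. The atom $b$ holds exactly at $h$, *goal* and *safe*.

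The must edges are:

- a self-loop on each sink, and an edge from each non-sink to *safe*;
- $v\to c_\ell$ whenever the node $v$ carries $\ell$;
- $d_\ell\to\textit{trap}$ for each literal $\ell$;
- $\rho\to h$;
- $h\to c_y$, $\ d_y\to c_{\neg y}$ and $d_{\neg y}\to\textit{goal}$ for each $y\in Y$.

The optional edges are:

- the edges of $P$;
- $v\to\textit{goal}$ for each final node $v$, and $v\to\textit{trap}$ for each $v\in V$;
- $\rho\to c_\ell$, $\ c_\ell\to d_\ell$ and $c_\ell\to\textit{goal}$ for each literal $\ell$.

The only cycles are the three self-loops. Hence $\varphi_\star$ holds exactly when **goal is reachable and every path from $\rho$ to trap visits $h$**.

**Lemma 5.** For every set $T$ of states of $\mathcal M(P)$,
$$\mathrm{val}(T)=\begin{cases}0&\text{if }\rho\notin T,\\ 1&\text{if }\rho\in T\text{ and some }c_\ell\in T,\\ 1/(1+\tau(T\cap V))&\text{otherwise,}\end{cases}$$
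where $1/\infty=0$.

*Proof.* In the first case Unsat wins by enabling $\rho\to\textit{trap}$. In the second case Sat wins by enabling only $\rho\to c_\ell$ and $c_\ell\to\textit{goal}$.

In the third case put $U=T\cap V$ and $\tau=\tau(U)$. Say that Unsat *arms* $\ell$ if he enables $c_\ell\to d_\ell$.

*Lower bound.* We may assume $\tau<\infty$. Let $\lambda$ be an optimal cover. With probability $1/(1+\tau)$, Sat enables nothing. With probability $\lambda_\pi/(1+\tau)$, she enables exactly the edges of $\pi$ and the edge from its last node to *goal*. Fix a pure strategy of Unsat.

Suppose he arms both $y$ and $\neg y$ for some $y$. Then enabling nothing wins: *goal* is reachable along $\rho,h,c_y,d_y,c_{\neg y},d_{\neg y}$, and the only successors of $\rho$ are $h$ and *safe*.

Otherwise some assignment $\eta$ falsifies all armed literals. If $\eta\in[\pi]$, no literal of $\pi$ is armed. When Sat plays $\pi$, paths avoiding $h$ therefore visit only nodes of $\pi$, states $c_\ell$ with $\ell$ unarmed, *goal* and *safe*. So every such $\pi$ wins, and these paths have total weight at least $1$.

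In both cases Sat wins with probability at least $1/(1+\tau)$.

*Upper bound.* Let $\kappa_{\rm all}$ be the strategy that arms all literals. For an assignment $\eta$, let $\kappa_\eta$ arm exactly the literals false under $\eta$, enable $v\to\textit{trap}$ for all $v\in V\setminus U$, and enable nothing else.

Suppose a pure strategy $\sigma$ beats some $\kappa_\eta$. Consider a path from $\rho$ to *goal* in the resulting structure.

- It avoids $h$, because reaching *goal* from $h$ requires two opposite armed literals.
- It therefore avoids every $d_\ell$ and every node of $V\setminus U$, because these have edges to *trap*.
- It then avoids every $c_\ell$, whose only possible successors are $d_\ell$ and *safe*.

So this path is a complete path $\pi$ inside $U$ followed by *goal*, and $\sigma$ enables all its edges. Consequently $\sigma$ loses to any strategy that arms a literal $\ell$ of $\pi$, since *trap* is then reached through $c_\ell,d_\ell$ without visiting $h$.

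Thus, among the strategies $\kappa_{\rm all}$ and $\kappa_\eta$, any $\sigma$ either beats at most $\kappa_{\rm all}$, or beats only strategies $\kappa_\eta$ with $\eta$ in the cube of a single complete path inside $U$.

If $\tau=\infty$, Unsat wins surely by playing $\kappa_\eta$ for an uncovered $\eta$. Otherwise he plays $\kappa_{\rm all}$ with probability $1/(1+\tau)$ and $\kappa_\eta$ with probability $\mu_\eta/(1+\tau)$. Every $\sigma$ then wins with probability at most $1/(1+\tau)$. ∎

## 3. From covering programs to cube programs

A *list program* is a circuit $L$ that maps each input $x$ to a list $(L_i(x))_{i\in\mathbb Z_D}$. The entries belong to $\{0,1\}^n\cup\{*,\bot\}$, and every list has an entry in $\{0,1\}^n$. Each entry is encoded by a two-bit tag followed by $n$ bits, with fixed codes for $*$ and $\bot$.

The program describes an LP with a variable $X_z\ge0$ for each $z\in\{0,1\}^n\cup\{*\}$:
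$$\text{minimize }\sum_zX_z\quad\text{subject to}\quad\sum_{i\in\mathbb Z_D}X_{L_i(x)}\ge1\ \text{ for all }x .$$
Here $X_\bot=0$, and repeated entries give integer coefficients. Let $\mathrm{opt}^*(L)$ be the optimum, and let $\mathrm{opt}(L)$ be the optimum under the additional condition $X_*=0$.

**Lemma 6.** From $L$ one can compute in polynomial time a cube program with node set $V$, a node $s\ne\rho$, a set $V_0\subseteq V\setminus\{s\}$, and an integer $0\le R\le|V|$ with these properties.

1. $\tau(V)=R+D\cdot\mathrm{opt}^*(L)$ and $\tau(V_0)=\tau(V\setminus\{s\})=R+D\cdot\mathrm{opt}(L)$.
2. If the constraints of $L$ include $X_{0^n}\ge1$ and $X_{1^n}\ge1$, then $\tau(V\setminus\{v\})=\infty$ for every $v\in V_0$.

*Proof.* Consider a circuit that takes $x$ and $j\in\mathbb Z_D$ and outputs the rotated list with blocks $B_i=L_{i+j}(x)$. Introduce a variable for each input, gate and output bit. The usual gate clauses give a satisfiable CNF $\beta=C_1\wedge\dots\wedge C_m$ over variables $\xi$. The projections of its models to the output blocks are exactly the rotated lists. We may assume that $m\ge2$ and that each clause is nonempty and has no repeated variable.

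Add variables $w=(w_1,\dots,w_m)$, and let $e_j$ be the $j$-th unit vector. Put
$$Z=\{(\xi,w):\xi\models\beta,\ w=1^m\}.$$

*The cubes.* For $i\in\mathbb Z_D$ and $z\in\{0,1\}^n\cup\{*\}$, the *main cube* $Q_{i,z}$ requires that $w=1^m$ and that $B_i$ encodes $z$. There are three kinds of *auxiliary cube*:

- **(A1)** For each $j$: $w_j=1$ and $C_j$ is false.
- **(A2)** For each $j$ and each literal $\ell$ of $C_j$: $w=e_j$ and $\ell$ is the first true literal of $C_j$.
- **(A3)** For each prefix-minimal word $\alpha$ of length at most $m$ that is not a prefix of any of $1^m,e_1,\dots,e_m$: $w$ begins with $\alpha$.

There are at most $m(m+1)$ words $\alpha$. Let $R$ be the number of auxiliary cubes.

The auxiliary cubes cover exactly the complement of $Z$. Indeed, none of them meets $Z$. A point outside $Z$ is covered by (A1) if $w=1^m$, by (A1) or (A2) if $w=e_j$, and by (A3) otherwise.

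Each auxiliary cube also has a *private point*, which lies in no other auxiliary or main cube:

- for (A1), take $w=e_j$ and any $\xi$ falsifying $C_j$;
- for (A2), take any point of the cube;
- for (A3), take $\xi\models\beta$ and any $w$ extending $\alpha$.

So every fractional cover gives weight at least $1$ to each auxiliary cube, and weight $1$ suffices. The optimal cost is therefore $R$ plus the cost of covering $Z$ by main cubes.

*Covering $Z$.* This is the LP
$$\text{minimize }\sum_{i,z}X_{i,z}\quad\text{subject to}\quad\sum_iX_{i,L_{i+j}(x)}\ge1\ \text{ for all }x,j,$$
where $X_{i,\bot}=0$. A solution of $L$ gives a solution $X_{i,z}=X_z$ of $D$ times the cost. Conversely, given a solution of this LP, put $X_z=\frac1D\sum_iX_{i,z}$. Then
$$\sum_tX_{L_t(x)}=\frac1D\sum_j\sum_iX_{i,L_{i+j}(x)}\ge1,$$
and the cost is divided by $D$. So the optimum is $D\cdot\mathrm{opt}^*(L)$. Without the cubes $Q_{i,*}$, the same argument gives $D\cdot\mathrm{opt}(L)$.

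*The graph.* The root has the following children.

- One final node for each auxiliary cube, carrying its literals.
- For each $i$, the head of a *ladder*. The head requires that $w=1^m$ and that $B_i$ has the tag of an entry in $\{0,1\}^n$. It is followed by $n$ layers of two nodes, where the nodes of layer $t$ fix bit $t$ of that entry to $0$ and to $1$ respectively. Consecutive layers are completely connected, and the last layer is final.
- A node $s$ without literals. It has $D$ final children, carrying the literals of the cubes $Q_{i,*}$.

Complete paths correspond bijectively to the cubes above. Let $V_0$ consist of all nodes other than $s$ and its children. This proves (1).

For (2), deleting the root removes all paths, and deleting an auxiliary node uncovers its private point. A node of ladder $i$ lies on the path of $Q_{i,z}$ for some $z\in\{0^n,1^n\}$. Take the list whose only non-$\bot$ entry is $z$, and rotate this entry into block $i$. The corresponding point of $Z$ is covered only by $Q_{i,z}$. ∎

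## 4. Proof of Theorem 1

Membership in EXPTIME is proved in [1]. For hardness we encode a computation by covering constraints that are forced to be tight, in the spirit of Trevisan and Xhafa [8].

Fix a language in EXPTIME and an input. The standard tableau construction gives a number $K$ of polynomial bit length, a fixed alphabet $\Gamma$, a rule $\delta:\Gamma^3\to\Gamma$, and a table $C(t,j)\in\Gamma$ for $0\le t\le K$ and $j\in\mathbb Z_K$, such that:

- $C(0,j)$ is computable in polynomial time;
- $C(t+1,j)=\delta(C(t,j-1),C(t,j),C(t,j+1))$;
- the input is accepted if and only if $C(K,0)$ is a designated symbol $\mathrm{acc}$.

Use variables $X(t,j,c)$ for $c\in\Gamma$, and four further variables $X_\circ,X_{0^n},X_{1^n},X_*$. All except $X_*$ receive distinct $n$-bit names, with $n$ polynomial. Write $\overline X(t,j,c)=\sum_{c'\ne c}X(t,j,c')$. For all applicable indices, impose
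$$\sum_cX(t,j,c)\ge1,\tag{1}$$
$$X_\circ+X_*\ge1,\qquad X_{0^n}\ge1,\qquad X_{1^n}\ge1,\tag{2}$$
$$X(0,j,C(0,j))\ge1,\tag{3}$$
$$X(t+1,j,\delta(c_{-1},c_0,c_1))+\sum_{e=-1}^{1}\overline X(t,j+e,c_e)\ge1,\tag{4}$$
$$X(K,0,\mathrm{acc})+X_*\ge1.\tag{5}$$

Each constraint has boundedly many terms and is computable from its index in polynomial time. So this is a list program $L$ constructible in polynomial time. Circuit inputs that index no constraint are mapped to a fixed constraint.

Let $W=K(K+1)+3$. The $W$ constraints in (1) and (2) have disjoint supports, so every solution costs at least $W$. The indicator of the true table, together with $X_*=X_{0^n}=X_{1^n}=1$, is feasible. Hence $\mathrm{opt}^*(L)=W$.

We claim that $\mathrm{opt}(L)=W$ if and only if the input is accepted. If it is accepted, use $X_\circ=1$ in place of $X_*=1$. Conversely, in a solution of cost $W$ all constraints (1) are tight. By (3), (4) and induction on $t$, we get $X(t,j,C(t,j))=1$ and $\overline X(t,j,C(t,j))=0$ for all $t,j$. If also $X_*=0$, then (5) forces $C(K,0)=\mathrm{acc}$.

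Apply Lemma 6 to obtain a cube program $P$, and form $\mathcal M(P)$. We have $\tau(V)=R+DW$, and $\tau(V_0)\ge\tau(V)$ with equality exactly when the input is accepted.

**Value.** By Lemma 5, the input is accepted if and only if $\mathrm{val}(V_0)\ge1/(1+R+DW)$.

**Usefulness.** Partition the states into singletons. If the input is rejected, then $\mathrm{val}(V)>\mathrm{val}(V\setminus\{s\})$, so $I(\{s\})>0$.

Suppose the input is accepted, and let $T$ be any set of states not containing $s$.

- In the first two cases of Lemma 5, adding $s$ does not change the value.
- In the third case, if $V_0\not\subseteq T$, both $T$ and $T\cup\{s\}$ have value $0$ by Lemma 6(2).
- In the third case, if $V_0\subseteq T$, both $\tau(T\cap V)$ and $\tau((T\cap V)\cup\{s\})$ lie between the equal numbers $\tau(V)$ and $\tau(V_0)$.

So all marginal contributions of $s$ vanish. Thus $s$ is useful exactly when the input is rejected. Since EXPTIME is closed under complement, Usefulness is EXPTIME-hard.

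**Importance.** This contains Usefulness as the case $\theta=0$. ∎

## 5. Proof of Theorem 2

*Hard cases.* To replace an $F$ by an until, make the left atom of the until true everywhere. To replace $EF\,a$ by $EG\,a$, let $a$ hold everywhere in $\mathcal M(P)$ except at *safe* and *trap*. The winning condition is unchanged, so Theorem 1 applies.

*Monotone cases.* Existential basic formulas are preserved by adding edges, and universal ones by deleting edges. If a formula is preserved by adding edges, enabling everything is dominant for Sat and enabling nothing is dominant for Unsat. One model-checking call then gives the value. Preservation under deletion is symmetric. This covers conjunctions of two existential or two universal formulas.

It also covers formulas with at most one temporal operator. After evaluating the atoms outside the operator at the initial state, such a formula is a constant, an operator with propositional arguments, or the negation of one.

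Three cases remain.

*Case $\psi\wedge AX\,b$, with $\psi$ existential.* If a must edge or an optional edge of Unsat leads from the initial state to a $\neg b$-state, the value is $0$. Otherwise delete Sat's optional edges of that kind, each of which loses outright. Now $AX\,b$ always holds, and the monotone case applies.

*Case $\psi\wedge AG\,b$, with $\psi$ existential.* Let $B$ be the set of states that reach a $\neg b$-state in zero or more steps using must edges and Unsat's optional edges. Let $\kappa$ enable exactly Unsat's edges ending in $B$. Let $\sigma$ enable exactly Sat's edges ending outside $B$.

If the initial state is in $B$, then $\kappa$ always wins. Assume it is not. No must edge or edge of Unsat enters $B$ from outside, so $\sigma$ keeps all reachable states outside $B$ and guarantees $AG\,b$. Since $\kappa$ enables no edge leaving a state outside $B$, it is a best response to $\sigma$.

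Against $\kappa$, a strategy that makes $B$ reachable loses. Any other strategy produces a reachable subgraph of the structure produced by $\sigma$. So $(\sigma,\kappa)$ is a pure saddle point, computable in polynomial time.

*Case $EX\,a\wedge\chi$, with $\chi$ universal.* If the initial state has a must edge to an $a$-state, the formula reduces to $\chi$. Otherwise the value is $0$ if Unsat owns the initial state. If Sat owns it, Unsat cannot affect $EX\,a$, so enabling everything is dominant for him. It then suffices to test Sat's strategies that enable a single edge from the initial state to an $a$-state. ∎

## 6. Proof of Theorem 3

Membership in PSPACE follows from (F1). For hardness we build a covering LP with an inverse-polynomial relative gap and then amplify the gap.

We use the arithmetization of Shamir and Shen [9, 10]. The key point is that, over a small field, its consistency tests are covering constraints, and errors can be measured by averaging over all evaluation points.

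### 6.1 Arithmetization

Let $\mathsf Q_1x_1\cdots\mathsf Q_nx_n\,\psi$ be a quantified Boolean formula, where $\psi$ is a 3-CNF with $m\ge1$ clauses. Put $d=3m$ and $H=n(n+1)$. Choose a prime $q$ with $2dH\le q\le4dH$, and let $\mathbb F=\mathbb F_q$.

Reading $\neg x$ as $1-x$, define
$$f_0=\prod_{\text{clauses }C}\Big(1-\prod_{\ell\in C}(1-\ell)\Big).$$
For a polynomial $f$ and a variable $x_j$, let $f^0$ and $f^1$ be the restrictions of $f$ to $x_j=0$ and $x_j=1$. Define
$$\Lambda_jf=(1-x_j)f^0+x_jf^1,\qquad\forall_jf=f^0f^1,\qquad\exists_jf=1-(1-f^0)(1-f^1).$$
For $j=n,\dots,1$, apply $\Lambda_1,\dots,\Lambda_n$ and then the operator for $\mathsf Q_jx_j$. This produces $f_1,\dots,f_H$.

Linearization preserves values at Boolean points and increases no individual degree. Quantifier operators are applied only to multilinear polynomials. Hence:

- every $f_i$ has degree at most $d$ in each variable;
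- $f_H$ is the constant $1$ if the formula is true, and the constant $0$ otherwise;
- for each $i\ge1$ there are an index $j_i$ and a polynomial-time map $\Phi_i$ with
$$f_i(r)=\Phi_i\big(r,\ f_{i-1}(r[j_i\leftarrow0]),\ f_{i-1}(r[j_i\leftarrow1])\big)\qquad(r\in\mathbb F^n).$$

### 6.2 A covering LP with a gap

Use nonnegative real variables $X(i,r,c)$ for $0\le i\le H$, $r\in\mathbb F^n$ and $c\in\mathbb F$. Put $\overline X(i,r,c)=\sum_{c'\neq c}X(i,r,c')$. Minimize the sum of all variables subject to
$$\sum_cX(i,r,c)\ge1,\tag{6}$$
$$X(0,r,f_0(r))\ge1,\qquad X(H,r,1)\ge1,\tag{7}$$
$$X\big(i,r,\Phi_i(r,p(0),p(1))\big)+\frac1{q-d}\sum_{t\in\mathbb F}\overline X\big(i-1,\,r[j_i\leftarrow t],\,p(t)\big)\ge1.\tag{8}$$
Constraint (8) is imposed for all $i\ge1$, all $r$, and all univariate polynomials $p$ over $\mathbb F$ of degree at most $d$.

**Lemma 7.** If the formula is true, the optimum is $(H+1)q^n$. If it is false, the optimum is at least $(H+\frac32)q^n$.

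*Proof.* By (6), the optimum is at least $(H+1)q^n$.

Suppose the formula is true. Set $X(i,r,c)=1$ if $c=f_i(r)$, and $0$ otherwise. Then (6) and (7) hold. In (8), if $p$ is the polynomial $t\mapsto f_{i-1}(r[j_i\leftarrow t])$, the first term is $1$. Otherwise these two polynomials differ at $q-d$ or more points, and the second term is at least $1$. So the lower bound is attained.

Suppose the formula is false, and take any feasible $X$. With $r$ uniform in $\mathbb F^n$, define the average slack and average error
$$s_i=\mathbb E_r\Big[\sum_cX(i,r,c)\Big]-1\ \ge0,\qquad e_i=\mathbb E_r\big[\overline X(i,r,f_i(r))\big].$$
Then $\mathbb E_r[X(i,r,f_i(r))]=1+s_i-e_i$. The first constraint in (7) gives $e_0\le s_0$. The second gives $e_H\ge1$, because $f_H=0$.

For each $r$, use (8) with $p(t)=f_{i-1}(r[j_i\leftarrow t])$, and average over $r$. When $r$ and $t$ are uniform and independent, $r[j_i\leftarrow t]$ is uniform. With $\gamma=q/(q-d)$ we obtain
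$$1+s_i-e_i+\gamma e_{i-1}\ge1,\qquad\text{that is,}\qquad e_i\le s_i+\gamma e_{i-1}.$$
Therefore $1\le e_H\le\gamma^H\sum_is_i$, and
$$\sum_is_i\ge(1-d/q)^H\ge1-dH/q\ge\tfrac12 .$$
The cost of $X$ is $q^n\sum_i(1+s_i)\ge(H+\frac32)q^n$. ∎

Substitute $X=(q-d)X'$. Every constraint then has right-hand side $1$ and nonnegative integer coefficients of sum at most $q^2$. Each is computable from its index in polynomial time, since only $f_0$ and the maps $\Phi_i$ are evaluated. So minimizing $\sum X'$ is a list program with $D=q^2$ that does not use $*$.

Apply Lemma 6 to obtain $P$ and $R$. Put
$$B=\frac{q^{n+2}}{q-d},\qquad A=R+(H+1)B,\qquad\zeta=\frac1{2(R+H+1)} .$$
If the formula is true, then $\tau(P)=A$. If it is false, then $\tau(P)\ge A+B/2\ge(1+\zeta)A$, because $B\ge1$. The number $1/\zeta$ is polynomially bounded.

### 6.3 Amplification

Let $P^k$ consist of $k$ copies of $P$ on disjoint variables. Join the final nodes of each copy to the root of the next. Only the final nodes of the last copy remain final. The cubes of $P^k$ are the $k$-fold products of cubes of $P$.

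Products of feasible covers are feasible, and so are products of feasible dual solutions. This gives the standard identity $\tau(P^k)=\tau(P)^k$.

*Circuit games.* Let the first player name a complete path of $P$ and the second an assignment. The first player wins if her string encodes a complete path whose cube contains the assignment. Normalizing an optimal cover and an optimal dual solution shows that the value is $1/\tau(P)$. The conjunction of $k$ disjoint copies of this circuit describes the same game for $P^k$. Its value is $A^{-k}$ if the formula is true, and at most $A^{-k}(1+\zeta)^{-k}$ otherwise.

*The formula $\varphi_\star$.* In $\mathcal M(P^k)$, let $T$ be the node set of $P^k$, and let $\theta=1/(1+A^k)$. By Lemma 5, $\mathrm{val}(T)=\theta$ if the formula is true. Otherwise, since $A\ge1$,
$$\mathrm{val}(T)\le A^{-k}(1+\zeta)^{-k}\le2\theta(1+\zeta)^{-k}.$$

In both cases the gap is at least $(1+\zeta)^k/2\ge2^{\zeta k-1}$. The size satisfies $N\le kN_0$, where $N_0$ is polynomial in the input length and independent of $k$. Take $k=\lceil(2N_0/\zeta)^{1/\varepsilon}\rceil$, which is polynomially bounded. Then
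$$\zeta k\ge2N_0k^{1-\varepsilon}\ge2N^{1-\varepsilon}\ge N^{1-\varepsilon}+1,$$
so the gap is at least $2^{N^{1-\varepsilon}}$. For constant $g$, take $k=\lceil(1+\log_2g)/\zeta\rceil$ instead. The thresholds have polynomial bit length. ∎

## 7. Proof of Theorem 4

*Membership.* Sample $O(k^2)$ random orders of the blocks. For each order, use (F2) to approximate the two relevant values within $1/(10k)$. By Hoeffding's inequality, the mean of the exact marginal contributions is within $1/(5k)$ of $I(S_i)$ with probability at least $9/10$. The total error is then below $1/(2k)$.

*Hardness.* Fix a clocked probabilistic polynomial-time machine with a SAT oracle and error at most $1/10$. Suppose it uses $n\ge1$ random bits on the given input.

Following Krentel [11], construct a propositional formula $F(r,x)$ with this property: for each $r\in\{0,1\}^n$, the formula $F(r,\cdot)$ is satisfiable, and its lexicographically greatest model ends in $1$ exactly when the machine accepts with coins $r$. For this, let $x$ list, in order:

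1. claimed oracle answers;
2. witnesses for the positive answers;
3. the gate values of a circuit that simulates the machine on these answers and checks the witnesses;
4. the machine's verdict.

The true answers extend to a model. The first wrong answer in any model must be a $0$ in place of a $1$. So the greatest model contains the true answers and the true verdict.

Let $m=10n^2$. For $z\in\{0,1\}^{2m}$, let $|z|$ be its Hamming weight and $r(z)$ its first $n$ bits. Suppose $z$ is uniform subject to $|z|=m$. Conditioned on the earlier bits, each of its first $n$ bits equals $1$ with probability within $n/(2m)$ of $1/2$. Hence $r(z)$ is within total variation distance $n^2/(2m)=1/20$ of uniform. The probability $\alpha$ of acceptance with coins $r(z)$ is therefore at least $17/20$ on yes-instances and at most $3/20$ on no-instances.

We let the two players compare models lexicographically, as in Russell and Sundaram [12]. Define
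$$G=F(r(z),x)\ \wedge\ x_{\rm last}\ \wedge\ \big(F(r(z),x')\to x'\le_{\rm lex}x\big),$$
$$\Psi=\neg e\ \wedge\ \Big(e'\ \vee\ |z|>m\ \vee\ \big(|z|=m\wedge t\wedge G\big)\Big).$$
Counting and comparison have polynomial-size, efficiently constructible propositional formulas, so $\Psi$ can be built in polynomial time.

Create $2m+3$ *controller* states. The state $u$ controls $e$ and $x$, the state $u'$ controls $e'$ and $x'$, the state $s$ controls $t$, and each bit of $z$ has its own controller.

The initial state has must edges to all controllers. Each controller has a must edge to an unlabelled sink. For each of its bits, it also has an optional edge to a sink labelled by a fresh atom $p$. Replace that bit in $\Psi$ by $EX\,EX\,p$. The owner of a controller now chooses its bits, and no other state affects the value.

If $u\notin T$, the value is $0$. If $u,u'\in T$, the value is $1$. Suppose that $u\in T$ and $u'\notin T$. Then $e=e'=0$ are dominant choices. Since $\Psi$ is monotone in $z$ and $t$, it is also dominant for Sat to set those of these bits that she owns to $1$, and for Unsat to set his to $0$.

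So $s$ matters only when $T$ contains exactly $m$ of the $z$-controllers. In that case the value without $s$ is $0$. With $s$, the payoff is $G$. If the machine accepts with coins $r(z)$, Sat wins by playing the greatest model. Otherwise Unsat wins by playing it.

The probability that the controllers preceding $s$ are exactly $u$ and some $m$ of the $z$-controllers is
$$\omega=\binom{2m}{m}\frac{(m+1)!\,(m+1)!}{(2m+3)!}=\frac{m+1}{2(2m+1)(2m+3)} .$$
Conditioned on this event, $z$ is uniform of weight $m$. Hence $I(\{s\})=\omega\alpha$. Taking $\theta=\omega/4$ and $k=\lceil2/\omega\rceil$ completes the reduction. ∎

Unlike the other lower bounds in this paper, this one uses a formula that depends on the input. We do not know whether it holds for $\varphi_\star$.
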